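\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LM}{\mathcal{LM}}
\newcommand{\KLM}{\mathcal{KLM}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mod}{\mathbf{Mod}_{k[\Gamma]}}
\newcommand{\NT}{\mathbf{Mod}^{\mathrm{NT}}_{k[\Gamma]}}
\newcommand{\Gr}{\mathbf{Gr}_{k[\Gamma]}}
\DeclareMathOperator{\Ker}{Ker}

\title{Katz-Long-Moody functor and diagonal twists\\ of graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Katz-Long-Moody functor of Hiroe and Negami extends the middle
convolution to representations of semidirect products $F_n\rtimes G$,
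where $G$ acts on the free group $F_n$ by braids. We give a short proof
of their theorem that these functors are multiplicative in the parameter
and are auto-equivalences. Up to an equivalence of categories which does
not involve the parameter, the functor just multiplies each generator of
$F_n$ on the left and on the right by diagonal matrices. The proof works
over any field and in any dimension. We also reprove the preservation of
irreducibility and the homological description of the functor.
\end{abstract}

\tableofcontents

\section*{Introduction}

The middle convolution of Katz \cite{Katz} is a one-parameter family of
operations on local systems on a punctured line. Its applications depend
on the composition law: convolving twice multiplies the parameters, so
that every step can be undone. Dettweiler and Reiter \cite{DR,DR2} and
V\"olklein \cite{Vol} recast the operation in terms of tuples of matrices.

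Hiroe and Negami \cite{HN} combined it with the Long-Moody construction
\cite{Long} of braid group representations, and extended the composition
law to the resulting functor. The aim of this paper is to give a short
proof of their theorem.

Let us state the results, all of which are due to \cite{HN}. Let $k$ be a
field and $F_n$ the free group on $x_1,\dots,x_n$. Let
$\alpha\colon G\to\mathrm{Aut}(F_n)$ be a group homomorphism which factors
through the Artin representation of the braid group $B_n$. We put
$\Gamma:=F_n\rtimes_\alpha G$ and write $\Mod$ for the category of all
left $k[\Gamma]$-modules, of finite or infinite dimension.

\begin{thm}[Twisted Long-Moody functor]\label{thm:LM}
For each $\lambda\in k^\times$ there is an endofunctor $\LM_\lambda$ of
$\Mod$ such that $G$ acts on $\LM_\lambda(V)$ by the Long-Moody
construction and $F_n$ acts by the Dettweiler-Reiter convolution.
\end{thm}

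The Katz-Long-Moody functor $\KLM_\lambda$ is a quotient of $\LM_\lambda$,
recalled in Definition \ref{dfn:KLM}. Let $\NT$ be the full subcategory of
modules which, over $k[F_n]$, have no one-dimensional submodule or quotient
on which at least $n-1$ of the $x_i$ act trivially. The main theorem is the
following.

\begin{thm}[Katz-Long-Moody functor]\label{thm:main}
For every $\lambda\in k^\times$ the functor $\KLM_\lambda$ preserves $\NT$,
and on this category the following hold.
\begin{enumerate}
\item If $G=\{e\}$, then $\KLM_\lambda$ is the middle convolution of
Dettweiler and Reiter.
\item (Multiplicativity). There is a natural isomorphism
$\KLM_\lambda\circ\KLM_\tau\cong\KLM_{\lambda\tau}$ for all
$\lambda,\tau\in k^\times$.
\item (Auto-equivalence). $\KLM_\lambda$ is an equivalence, with
quasi-inverse $\KLM_{\lambda^{-1}}$.
\end{enumerate}
\end{thm}

Two further results accompany it. A module is \emph{$F_n$-irreducible} if
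it has no $k[F_n]$-submodule other than $0$ and itself.

\begin{thm}\label{thm:irr}
If $V\in\Mod$ is $F_n$-irreducible, then so is $\KLM_\lambda(V)$ for every
$\lambda\in k^\times$.
\end{thm}

\begin{thm}\label{thm:MC}
Let $\lambda\neq1$, and let $\MC_\lambda$ be the homological middle
convolution of Definition \ref{dfn:MC}. Then
$\MC_\lambda\cong\KLM_\lambda$ as endofunctors of $\Mod$.
\end{thm}

Let us explain the proof of Theorem \ref{thm:main}. Call a $k[F_n]$-module
$E=E_1\oplus\dots\oplus E_n$ \emph{graded} if $(x_i-1)E\subset E_i$ for all
$i$. Let $\Lambda_i$ multiply the first $i$ summands by $\lambda$ and fix
the others. We twist $E$ to a module $E^\lambda$ by the substitution
\begin{equation}\label{eq:twist}
x_i\longmapsto\Lambda_{i-1}^{-1}\,x_i\,\Lambda_i\qquad(i=1,\dots,n).
\end{equation}
It is evident that $(E^\tau)^\lambda=E^{\lambda\tau}$, and that twisting
does not change the graded submodules. Our observation is that the
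Dettweiler-Reiter matrices are obtained from their values at $\lambda=1$ by
this substitution. It follows that
\[
\KLM_\lambda(V)=\cQ\bigl(\cS(V)^\lambda\bigr),\qquad\text{where}\quad
\cS(V)\cong\bigoplus_{i=1}^n(x_i-1)V,\quad \cQ(E)=E/E^{F_n}.
\]
It then remains to see that $\cS$ and $\cQ$ are mutually inverse, which is
a statement without a parameter.

The proof in \cite{HN} follows the route of \cite{DR,Vol}. It verifies a
twisted associativity law and then traces the subspaces to be factored out
through two successive convolutions, treating $\lambda\tau=1$ separately.
The stability of $\NT$ needs a further computation. In our proof these
steps are replaced by the two evident properties of \eqref{eq:twist}.
Composition laws have since been proved with perverse sheaves for
hyperplane arrangements by Adachi and Hiroe \cite{AH}, and in the additive
setting of Lie algebra modules by Hiroe \cite{Hir1,Hir2}. Negami \cite{Neg}
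gave an algebraic verification of Theorem \ref{thm:LM}.

The three-step shape of our argument has clear precedents. The closest is
the work of Boalch \cite{Bo1,Bo2}. He recovers a tuple of
pseudo-reflections from its product by the Killing-Coxeter identity, and
transforms the tuple by multiplying that product by a scalar; see
\cite{DR3} for the link with the middle convolution. Parts 2 and 3 of Lemma
\ref{lmm:twist} are a block form of this idea. Yamakawa \cite{Yam} writes
the additive middle convolution as a scalar shift between two Harnad
dualities, and Crawley-Boevey and Shaw \cite{CBS} realize the
multiplicative one as a reflection functor. Graded modules are the linear
data by which Gelfand, MacPherson and Vilonen \cite{GMV} describe perverse
sheaves on a line modulo constant sheaves; see also \cite{KSS}. What we add
is the formula \eqref{eq:twist} and the proof built on it, including the
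action of $G$.

No result from these papers is used below. Theorem \ref{thm:main} is proved
in Sections \ref{sec:LM}--\ref{sec:NT} by linear algebra, together with the
fact that the augmentation ideal of a free group is a free module. Section
\ref{sec:MC} serves only for Theorem \ref{thm:MC}.

\section{Twisted Long-Moody functor}\label{sec:LM}

In this section we recall the Long-Moody functor and obtain its twisted
version from the substitution \eqref{eq:twist}. Throughout the paper we put
\[
R:=k[F_n],\qquad d_i:=x_i-1,\qquad c:=x_1x_2\cdots x_n.
\]
Submodules and quotients are taken over $R$ unless stated otherwise, and a
superscript $F_n$ or $x\in F_n$ denotes the subspace of fixed vectors.

\subsection{Long-Moody functor}

In the Artin representation, the generator $\sigma_m$ of $B_n$ acts by
\begin{equation}\label{eq:artin}
x_m\mapsto x_{m+1},\qquad x_{m+1}\mapsto x_{m+1}^{-1}x_mx_{m+1},\qquad
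x_j\mapsto x_j\quad(j\neq m,m+1).
\end{equation}
So every braid fixes $c$ and sends each $x_i$ to a conjugate of some $x_j$.
The augmentation ideal $I\subset R$ is a free right $R$-module with basis
$d_1,\dots,d_n$; see \cite{Fox}.

\begin{dfn}[Long-Moody functor]
For $V\in\Mod$ we put
\[
\LM(V):=I\otimes_RV=\bigoplus_{i=1}^n d_i\otimes V\cong V^{\oplus n}.
\]
It is a $\Gamma$-module by $x(a\otimes v):=xa\otimes v$ for $x\in F_n$ and
$g(a\otimes v):=\alpha(g)(a)\otimes gv$ for $g\in G$. The
\emph{multiplication map} is the $\Gamma$-homomorphism
$\nabla\colon\LM(V)\to V$, $a\otimes v\mapsto av$.
\end{dfn}

Since $ab\otimes v=a\otimes bv$, we have
\begin{equation}\label{eq:basic}
aw=a\otimes\nabla w\qquad(a\in I,\ w\in\LM(V)).
\end{equation}

\subsection{Graded modules and their twists}

\begin{dfn}[Graded module]
A \emph{graded module} is an $R$-module $E$ with a vector space
decomposition $E=E_1\oplus\dots\oplus E_n$ such that $d_iE\subset E_i$ for
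all $i$. A homomorphism is \emph{graded} if it respects the decompositions,
a submodule $U$ is \emph{graded} if $U=\bigoplus_i(U\cap E_i)$, and a
\emph{graded quotient} is a quotient by such a submodule.
\end{dfn}

For example, $I=\bigoplus_id_iR$ and $\LM(V)=\bigoplus_id_i\otimes V$ are
graded.

\begin{dfn}[Twist]
Let $E$ be graded and $\lambda\in k^\times$. For $0\le i\le n$, let
$\Lambda_i$ act as $\lambda$ on $E_j$ for $j\le i$ and as $1$ on $E_j$ for
$j>i$. The \emph{twist} $E^\lambda$ is the space $E$ with the action of
$F_n$ defined by
\[
x_i\circ w:=\Lambda_{i-1}^{-1}x_i\Lambda_iw.
\]
\end{dfn}

\begin{lmm}\label{lmm:twist}
Let $E$ be a graded module.
\begin{enumerate}
\item $E^\lambda$ is graded by the same decomposition, $E^1=E$, and
$(E^\tau)^\lambda=E^{\lambda\tau}$. Twisting preserves graded
homomorphisms, and $E$ and $E^\lambda$ have the same graded submodules.
\item $c\circ w=\lambda cw$ for all $w\in E$.
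\item The decomposition of $E$ and the action of $c$ determine the action
of $F_n$. Moreover $E^{F_n}=E^c$.
\end{enumerate}
\end{lmm}

\begin{proof}
On $E/E_i$ we have $x_i=1$ and $\Lambda_i=\Lambda_{i-1}$, so $E^\lambda$ is
graded. The rest of 1 holds because the $\Lambda_i$ are scalar on each
summand and multiplicative in $\lambda$. For 2, the product telescopes to
$\Lambda_0^{-1}c\Lambda_n=\lambda c$. For 3, the identity
\[
c-1=\sum_{i=1}^nd_i\,x_{i+1}\cdots x_n
\]
shows that $d_ix_{i+1}\cdots x_n$ is the $E_i$-component of $c-1$. Thus $c$
determines $x_n,x_{n-1},\dots,x_1$ in turn, and a vector fixed by $c$ is
fixed by each of them in turn.
\end{proof}

\subsection{Twisted Long-Moody functor}

\begin{prp}\label{prp:braid}
In $I^\lambda$ we have $\beta(x\circ a)=\beta(x)\circ\beta(a)$ for all
$\beta\in B_n$, $x\in F_n$ and $a\in I$.
\end{prp}

\begin{proof}
The braids with this property form a subgroup, so we may take
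$\beta=\sigma_m^{-1}$. Define another action of $F_n$ on $I$ by
$x*a:=\beta^{-1}(\beta(x)\circ\beta(a))$. Since $\beta$ fixes $c$, we have
$c*a=\lambda ca=c\circ a$. By Lemma \ref{lmm:twist}(3) it is enough to show
that $*$ is graded, that is,
\[
(\beta(x_i)-1)\circ I\subset(\beta(x_i)-1)R\qquad(i=1,\dots,n).
\]
For $i\neq m$ this holds because $\beta(x_i)$ is one of the generators. For
$i=m$ we have $\beta(x_m)-1=x_md_{m+1}x_m^{-1}$, and
\[
(x_md_{m+1}x_m^{-1})\circ I\subset x_m\circ(d_{m+1}R)
=x_md_{m+1}R=(\beta(x_m)-1)R.
\]
Here the first equality holds because $\Lambda_m$ is the identity on
$d_{m+1}R$, and $\Lambda_{m-1}$ is the identity on
$x_md_{m+1}R\subset d_mR\oplus d_{m+1}R$.
\end{proof}

\begin{dfn}[Twisted Long-Moody functor]
We put $\LM_\lambda(V):=\LM(V)^\lambda$, leaving the action of $G$
unchanged.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:LM}]
The action $\circ$ on $I$ is right $R$-linear, and
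$x\circ(a\otimes v)=(x\circ a)\otimes v$. So $\LM_\lambda(V)$ is a
$\Gamma$-module by Proposition \ref{prp:braid}, and it is clearly
functorial in $V$. By \eqref{eq:basic} we have
$x_i(d_j\otimes v)=d_j\otimes v+d_i\otimes d_jv$. Inserting the diagonal
factors gives
\begin{equation}\label{eq:DR}
d_i\circ(d_j\otimes v)=
\begin{cases}
d_i\otimes\lambda(x_j-1)v&(j<i),\\
d_i\otimes(\lambda x_i-1)v&(j=i),\\
d_i\otimes(x_j-1)v&(j>i).
\end{cases}
\end{equation}
These are the block matrices of the Dettweiler-Reiter convolution, with the
ordering convention of \cite{DR2}.
\end{proof}

\begin{rem}
The matrices \eqref{eq:DR} are those of \cite[Remark 1.5]{HN}, so
$\LM_\lambda$ is the functor studied there. The closed formula for the
twisted action printed shortly before that remark has a slip in its
indices, and we follow the matrices.
\end{rem}

\section{Katz-Long-Moody functor}\label{sec:KLM}

The Katz-Long-Moody functor is defined by dividing $\LM_\lambda(V)$ by two
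kinds of subspaces. We shall divide by the first kind before twisting, and
by the second kind afterwards.

\begin{dfn}[Katz-Long-Moody functor, \cite{HN}]\label{dfn:KLM}
Let $C:=\LM_\lambda(V)$, and let $C^{[i]}$ be the subspace on which $x_i$
acts as $\lambda$ and the other generators act as $1$. We put
\[
\KLM_\lambda(V):=C\Big/\Bigl(\sum_{i=1}^nC^{[i]}+C^{F_n}\Bigr).
\]
\end{dfn}

Let $N_i:=d_i\otimes V^{x_i}$ and $N:=\bigoplus_iN_i\subset\LM(V)$. Since
$\nabla N=0$, equation \eqref{eq:basic} shows that $N$ is a graded
submodule with trivial $F_n$-action. It is also $G$-stable. Indeed, if
$v\in V^{x_i}$ and $\alpha(g)(x_i)=ux_ju^{-1}$ with $u\in F_n$, then
$v':=u^{-1}gv\in V^{x_j}$ and
$g(d_i\otimes v)=u(d_j\otimes v')=d_j\otimes v'$.

\begin{dfn}[The functors $\cS$ and $\cQ$]
For $V,E\in\Mod$ we define $\Gamma$-modules
\[
\cS(V):=\LM(V)/N,\qquad\cQ(E):=E/E^{F_n}.
\]
\end{dfn}

The module $\cS(V)$ is graded, and its twist
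$\cS(V)^\lambda=\LM_\lambda(V)/N$ is again a $\Gamma$-module. The
multiplication map descends to $\nabla\colon\cS(V)\to V$, and by the
definition of $N_i$ it restricts to bijections
\begin{equation}\label{eq:Si}
\nabla\colon\cS(V)_i\xrightarrow{\ \sim\ }d_iV\qquad(i=1,\dots,n).
\end{equation}

\begin{prp}\label{prp:factor}
Let $V\in\Mod$.
\begin{enumerate}
\item If $\lambda\neq1$, then $C^{[i]}=N_i$ and
$\KLM_\lambda(V)=\cQ(\cS(V)^\lambda)$.
\item $\KLM_1(V)=\LM(V)/\Ker\nabla\cong IV\subset V$.
\end{enumerate}
In particular $\KLM_\lambda$ is an endofunctor of $\Mod$.
\end{prp}

\begin{proof}
Let $\lambda\neq1$. By \eqref{eq:DR} we have $N_i\subset C^{[i]}$.
Conversely, if $w\in C^{[i]}$, then $w=(\lambda-1)^{-1}d_i\circ w$ has the
form $d_i\otimes v$, and \eqref{eq:DR} gives $x_iv=v$.

Now suppose that $w\in C$ is $F_n$-invariant modulo $N$. Then
$w_i:=d_i\circ w$ lies in $N_i=C^{[i]}$ for each $i$, so
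$w-(\lambda-1)^{-1}\sum_iw_i$ is invariant. Hence the preimage of
$(C/N)^{F_n}$ in $C$ is $N+C^{F_n}$, which proves 1.

If $\lambda=1$, then $C^{[i]}=C^{F_n}$, and this equals $\Ker\nabla$ by
\eqref{eq:basic}.
\end{proof}

\section{Subcategory $\NT$}\label{sec:NT}

The conditions defining $\NT$ go back to \cite{Katz,DR,Vol}. In this section
we translate them into conditions on graded submodules, which twisting
cannot affect.

\subsection{Definition of $\NT$ and $\Gr$}

\begin{dfn}[cf.\ \cite{Vol,HN}]
A one-dimensional $R$-module $T$ is \emph{almost trivial} if there is an
$i$ such that $d_jT=0$ for all $j\neq i$. The category $\NT$ consists of
the $\Gamma$-modules with no almost trivial submodule and no almost trivial
quotient.
\end{dfn}

Equivalently, $\mathrm{Hom}_R(T,V)=0=\mathrm{Hom}_R(V,T)$ for all almost
trivial $T$; these are the properties $(P1)$ and $(P2)$ of \cite{HN}. Note
that every one-dimensional graded module is almost trivial.

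\begin{dfn}
An object of $\Gr$ is a $\Gamma$-module, graded as an $R$-module, with no
one-dimensional graded submodule and no one-dimensional graded quotient.
The morphisms are all $\Gamma$-homomorphisms.
\end{dfn}

\begin{lmm}\label{lmm:Gr}
Every $E\in\Gr$ satisfies
\begin{equation}\label{eq:Gr}
E_i\cap E^{F_n}=0,\qquad d_iE=E_i\qquad(i=1,\dots,n).
\end{equation}
Moreover $E\mapsto E^\lambda$, with the action of $G$ unchanged, is an
endofunctor of $\Gr$.
\end{lmm}

\begin{proof}
The group $F_n$ acts trivially on the graded submodule $E_i\cap E^{F_n}$
and on the graded quotient $\bigoplus_jE_j/d_jE$. If either were nonzero,
$E$ would have a one-dimensional graded submodule or quotient. This proves
\eqref{eq:Gr}.

It follows that all morphisms of $\Gr$ are graded, and that
$\nabla\colon\LM(E)\to E$ is a graded surjection. After twisting,
$\nabla\colon\LM_\lambda(E)\to E^\lambda$ is a surjection commuting with
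$F_n$ and with $G$, so $E^\lambda$ is a $\Gamma$-module. Lemma
\ref{lmm:twist}(1) gives the rest.
\end{proof}

\subsection{Equivalence between $\NT$ and $\Gr$}

\begin{prp}\label{prp:equiv}
The functors $\cS$ and $\cQ$ are mutually quasi-inverse equivalences
between $\NT$ and $\Gr$.
\end{prp}

\begin{proof}
Let $V\in\NT$ and $E:=\cS(V)$. A one-dimensional graded submodule of $E$
would embed in $V$ by \eqref{eq:Si}, so there is none. Suppose that
$f\colon E\to T$ is a one-dimensional graded quotient, with $T=T_i$, and put
$\phi(v):=f(d_i\otimes v)$. Then $\phi\neq0$, and by \eqref{eq:basic}
\[
\phi(d_jv)=d_i\,f(d_j\otimes v)=d_j\,\phi(v)\qquad(j=1,\dots,n),
\]
since for $j\neq i$ the last two terms both vanish. So $T$ is an almost
trivial quotient of $V$, a contradiction. Hence $E\in\Gr$.

As $V$ has no trivial quotient or submodule, $\nabla\colon E\to V$ is onto
and $V^{F_n}=0$. By \eqref{eq:Si}, an element $w\in E$ satisfies $d_iw=0$
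if and only if $d_i\nabla w=0$. Therefore $E^{F_n}=\Ker\nabla$, and $\nabla$
induces a natural isomorphism $\cQ\cS(V)\cong V$.

Conversely, let $E\in\Gr$, and let $q\colon E\to V:=\cQ(E)$ be the
projection. By \eqref{eq:Gr} it restricts to bijections
\begin{equation}\label{eq:q}
q\colon E_i=d_iE\xrightarrow{\ \sim\ }d_iV\qquad(i=1,\dots,n).
\end{equation}
Together with \eqref{eq:Si}, this says that the two natural
$\Gamma$-homomorphisms
\[
E\xleftarrow{\ \nabla\ }\cS(E)\xrightarrow{\ \cS(q)\ }\cS(V)
\]
are bijective on each summand. Hence $\cS\cQ(E)\cong E$.

It remains to check that $V\in\NT$. Let $T$ be almost trivial, with
$d_jT=0$ for $j\neq i$. A surjection $V\to T$ kills $q(E_j)=d_jV$ for
$j\neq i$, so it would make $T$ a graded quotient of $E$. Suppose instead
that $T\subset V$. By \eqref{eq:q}, $d_jq(w)=0$ implies $d_jw=0$, so
$V^{F_n}=0$. Hence $T=d_iT\subset d_iV$, and $T=q(T')$ for a line
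$T'\subset E_i$. Using \eqref{eq:q} again, we get $d_iT'=T'$ and $d_jT'=0$
for $j\neq i$. So $T'$ is a one-dimensional graded submodule of $E$, a
contradiction.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}

For $V\in\NT$ and every $\lambda\in k^\times$ we have
\[
\KLM_\lambda(V)=\cQ\bigl(\cS(V)^\lambda\bigr).
\]
For $\lambda\neq1$ this is Proposition \ref{prp:factor}, and for
$\lambda=1$ both sides equal $\LM(V)/\Ker\nabla\cong V$. By Lemma
\ref{lmm:Gr} and Proposition \ref{prp:equiv}, $\KLM_\lambda$ preserves
$\NT$, and naturally in $V$
\[
\KLM_\lambda(\KLM_\tau(V))
=\cQ\Bigl(\bigl(\cS\cQ(\cS(V)^\tau)\bigr)^\lambda\Bigr)
\cong\cQ\bigl((\cS(V)^\tau)^\lambda\bigr)
=\KLM_{\lambda\tau}(V).
\]
This is assertion 2. Since $\KLM_1\cong\mathrm{id}$, assertion 3 follows.

Finally, Dettweiler and Reiter define their middle convolution as the
quotient of the convolution \eqref{eq:DR} by $N+C^{F_n}$. By Proposition
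\ref{prp:factor} this is $\KLM_\lambda(V)$, where for $\lambda=1$ we use
$N\subset\Ker\nabla$. This is assertion 1.\qed

\subsection{$F_n$-irreducibility}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
For $\lambda=1$ use Proposition \ref{prp:factor}(2). Let $\lambda\neq1$ and
$E:=\cS(V)$. If $U\subset E$ is a nonzero graded submodule, then
$\nabla U\neq0$ by \eqref{eq:Si}, so $\nabla U=V$. By \eqref{eq:Si} again,
$d_iU=E_i$ for all $i$, so $U=E$. Thus $E$ has no proper nonzero graded
submodule, and neither has $E^\lambda$.

Now let $W\subset E^\lambda$ be a submodule not contained in
$(E^\lambda)^{F_n}$. It contains the nonzero graded submodule
$I\circ W=\bigoplus_id_i\circ W$, so $W=E^\lambda$. Hence
$\cQ(E^\lambda)=\KLM_\lambda(V)$ is $F_n$-irreducible.
\end{proof}

\begin{rem}
Our definition of $F_n$-irreducibility allows the zero module, and this is
necessary, since $\KLM_\lambda$ kills the trivial module. If $V\neq0$ is
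$F_n$-irreducible and not almost trivial, then $V\in\NT$, so
$\KLM_\lambda(V)\neq0$ by Theorem \ref{thm:main}.
\end{rem}

\section{Middle convolution and Katz-Long-Moody functor}\label{sec:MC}

In \cite{HN}, Theorem \ref{thm:MC} is proved with Mayer-Vietoris sequences
and Pochhammer cycles. We use the augmentation ideal of the fundamental
group instead, as is done for free Lie algebras in \cite{Hir1}. In this
section $\lambda\neq1$.

\subsection{Homological middle convolution}

Let $X:=\mathbb{C}\setminus\{0,1,\dots,n\}$, with base point on the
boundary of a large disk. Its fundamental group $\Pi$ is free on the
standard loops $\gamma_0,\dots,\gamma_n$, whose product is the boundary
loop. We regard $F_n$ as a subgroup of $\Pi$ by $x_i\mapsto\gamma_i$. For
$V\in\Mod$, let $L$ be the local system with fiber $V$ on which $\gamma_0$
acts as $\lambda$ and $\gamma_i$ acts as $x_i$ for $i\geq1$. This is the
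tensor product of $V$ with the Kummer local system.

The braid group $B_{n+1}=\langle\sigma_0,\dots,\sigma_{n-1}\rangle$ acts on
$X$ by mapping classes supported in the disk, and on $\Pi$ by
\eqref{eq:artin} with indices starting from $0$. As in \cite{HN}, we let
$\Gamma$ act on $X$ through the standard embedding
$F_n\rtimes B_n\subset B_{n+1}$, in which $x_1=\sigma_0^2$ and
$x_{i+1}=\sigma_ix_i\sigma_i^{-1}$. An element $xg$ with $x\in F_n$ and
$g\in G$ acts on the fiber of $L$ as $g$. These actions are compatible,
because $\sigma_0^2$, and hence each $x_i$, acts trivially on the quotient
$\langle\gamma_0\rangle\times F_n$ of $\Pi$. So $\Gamma$ acts on the
ordinary and Borel-Moore homology of $L$.

\begin{dfn}[Homological middle convolution, \cite{HN}]\label{dfn:MC}
We put
\[
\MC_\lambda(V):=\mathrm{Im}\bigl(H_1(X;L)\longrightarrow
H_1^{\mathrm{BM}}(X;L)\bigr).
\]
\end{dfn}

\subsection{Comparison with the Katz-Long-Moody functor}

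Let $I_\Pi$ be the augmentation ideal of $k[\Pi]$. Since $X$ is aspherical,
$H_1(X;L)=\mathrm{Tor}_1^{k[\Pi]}(k,L)$ is naturally the kernel of the
multiplication map
\[
I_\Pi\otimes_{k[\Pi]}L=\bigl((\gamma_0-1)\otimes L\bigr)\oplus(I\otimes_RV)
\longrightarrow L.
\]
Let $P$ be the projection onto the summand $I\otimes_RV$.

\begin{lmm}\label{lmm:euler}
$P\colon H_1(X;L)\to\LM_\lambda(V)$ is a natural isomorphism of
$\Gamma$-modules.
\end{lmm}

\begin{proof}
An element $z=\sum_{j=0}^n(\gamma_j-1)\otimes v_j$ lies in $H_1(X;L)$ if
and only if $(1-\lambda)v_0=\sum_{j\geq1}d_jv_j$. So $P$ is bijective on
$H_1(X;L)$. It commutes with $G$, which preserves both summands.

The braid $x_1=\sigma_0^2$ fixes $\gamma_0\gamma_1,\gamma_2,\dots,\gamma_n$
and sends $\gamma_0$ to $\gamma_1^{-1}\gamma_0\gamma_1$. We have
\begin{align*}
\gamma_1^{-1}\gamma_0\gamma_1-1
&=(\gamma_0-1)\gamma_1+(\gamma_1-1)(1-\gamma_1^{-1}\gamma_0\gamma_1),\\
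\gamma_1-1&=(\gamma_0\gamma_1-1)-(\gamma_0-1)\gamma_1.
\end{align*}
Hence $Px_1$ sends $(\gamma_0-1)\otimes v$ to $d_1\otimes(1-\lambda)v$, and
$(\gamma_1-1)\otimes v$ to $d_1\otimes(v+(\lambda-1)x_1v)$. For
$z\in H_1(X;L)$ this gives
\[
P(x_1z)=d_1\otimes\Bigl(\lambda x_1v_1+\sum_{j\geq2}d_jv_j\Bigr)
+\sum_{j\geq2}d_j\otimes v_j,
\]
which is $x_1\circ P(z)$ by \eqref{eq:DR}.

If $G=B_n$, we are done, since $x_1$ and $B_n$ generate $\Gamma$. In
general, $P$ and the two actions of $F_n$ are natural in the underlying
$R$-module $V$, and both sides are naturally $V^{\oplus n}$. Every
$R$-module is a quotient of a free $k[F_n\rtimes B_n]$-module, so $P$
always commutes with $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MC}]
Let $D_\varepsilon\subset X$ be the union of punctured disks of small
radius $\varepsilon$ about $0,1,\dots,n,\infty$. The Borel-Moore complex is
the inverse limit of the complexes $C_*(X,D_\varepsilon;L)$ as
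$\varepsilon\to0$. The transition maps are surjective quasi-isomorphisms,
so $H_1^{\mathrm{BM}}(X;L)\cong H_1(X,D_\varepsilon;L)$ by the
$\varprojlim^1$ sequence \cite[Theorem 3.5.8]{Wei}. By the exact sequence
of the pair, $\MC_\lambda(V)$ is the quotient of $H_1(X;L)$ by the image of
$H_1(D_\varepsilon;L)$.

A punctured disk with generating loop $\gamma$ contributes
$\{(\gamma-1)\otimes v\mid\gamma v=v\}$ to this image. We apply $P$ and
write $C=\LM_\lambda(V)$. The loop $\gamma_0$ contributes $0$, and
$\gamma_i$ contributes $N_i=C^{[i]}$. Since
$\gamma_0c-1=(\gamma_0-1)c+(c-1)$, the loop about $\infty$ contributes
\[
\{(c-1)\otimes v\mid\lambda cv=v\}.
\]
By Lemma \ref{lmm:euler}, it remains to identify this space with
$C^{F_n}=C^c$.

By Lemma \ref{lmm:twist}(2) and \eqref{eq:basic}, we have
$c\circ w=\lambda w+\lambda(c-1)\otimes\nabla w$. Since $\lambda\neq1$,
every $w\in C^c$ has the form $(c-1)\otimes v$. For an element of this
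form, $v$ is its last coordinate and $c\circ w=(c-1)\otimes\lambda cv$. So
it is fixed by $c$ exactly when $\lambda cv=v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S.~Adachi and K.~Hiroe, \emph{Middle convolution for affine
hyperplane arrangements and Aomoto realizability}, arXiv:2601.00544.

\bibitem{Bo1} P.~Boalch, \emph{From Klein to Painlev\'e via Fourier,
Laplace and Jimbo}, Proc.\ London Math.\ Soc.\ (3) \textbf{90} (2005),
167--208.

\bibitem{Bo2} P.~Boalch, \emph{Towards a nonlinear Schwarz's list},
arXiv:0707.3375.

\bibitem{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative
preprojective algebras, middle convolution and the Deligne-Simpson
problem}, Adv.\ Math.\ \textbf{201} (2006), 180--208.

\bibitem{DR} M.~Dettweiler and S.~Reiter, \emph{An algorithm of Katz and
its application to the inverse Galois problem}, J.\ Symbolic Comput.\
\textbf{30} (2000), 761--798.

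\bibitem{DR2} M.~Dettweiler and S.~Reiter, \emph{Middle convolution of
Fuchsian systems and the construction of rigid differential systems},
J.\ Algebra \textbf{318} (2007), 1--24.

\bibitem{DR3} M.~Dettweiler and S.~Reiter, \emph{Painlev\'e equations and
the middle convolution}, arXiv:math/0605384.

\bibitem{Fox} R.~H.~Fox, \emph{Free differential calculus.\ I}, Ann.\ of
Math.\ (2) \textbf{57} (1953), 547--560.

\bibitem{GMV} S.~Gelfand, R.~MacPherson and K.~Vilonen, \emph{Perverse
sheaves and quivers}, Duke Math.\ J.\ \textbf{83} (1996), 621--643.

\bibitem{Hir1} K.~Hiroe, \emph{Middle convolution for Lie algebra
representations}, arXiv:2605.09828.

\bibitem{Hir2} K.~Hiroe, \emph{Multidirectional middle convolution and
Gauss--Manin connections via Lie algebra cohomology}, arXiv:2612.15951.

\bibitem{HN} K.~Hiroe and H.~Negami, \emph{Long-Moody construction of braid
representations and Katz middle convolution}, arXiv:2303.05770.

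\bibitem{KSS} M.~Kapranov, Y.~Soibelman and L.~Soukhanov, \emph{Perverse
schobers and the Algebra of the Infrared}, arXiv:2011.00845.

\bibitem{Katz} N.~M.~Katz, \emph{Rigid Local Systems}, Annals of
Mathematics Studies 139, Princeton University Press, 1996.

\bibitem{Long} D.~D.~Long, \emph{Constructing representations of braid
groups}, Comm.\ Anal.\ Geom.\ \textbf{2} (1994), 217--238.

\bibitem{Neg} H.~Negami, \emph{Long-Moody construction of braid group
representations and Haraoka's multiplicative middle convolution for KZ-type
equations}, arXiv:2503.14840.

\bibitem{Vol} H.~V\"olklein, \emph{The braid group and linear rigidity},
Geom.\ Dedicata \textbf{84} (2001), 135--150.

\bibitem{Wei} C.~A.~Weibel, \emph{An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\bibitem{Yam} D.~Yamakawa, \emph{Middle convolution and Harnad duality},
Math.\ Ann.\ \textbf{349} (2011), 215--262.

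\end{thebibliography}

\end{document}
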